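\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ot}{\otimes}
\newcommand{\ww}{\wedge}
\newcommand{\BC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\Mthree}{M_{\langle 3\rangle}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Border rank of $3\times 3$ matrix multiplication]{A short proof that $3\times 3$ matrix multiplication has border rank at least $17$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matrix multiplication complexity, Border rank, Border apolarity, Koszul flattenings}

\begin{abstract}
Let $\Mthree\in\BC^9\ot\BC^9\ot\BC^9$ be the tensor of $3\times 3$ matrix multiplication. Conner, Harper and Landsberg showed by a computer search that its border rank is at least $17$. We give a short, self-contained proof of their theorem that uses no computer. The two key steps are: (i) a Koszul flattening, applied to the enlarged spaces of slices provided by border apolarity, which confines the problem to a $2\times 2$ corner of each matrix, and (ii) a count of triangles in a graph with twelve vertices.
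\end{abstract}

\maketitle

\section{Introduction}

Strassen's algorithm \cite{Str69} multiplies $2\times 2$ matrices with seven multiplications, and Bini \cite{Bini} showed that approximate algorithms are as good as exact ones for bounding the exponent of matrix multiplication. The cost of an approximate algorithm is measured as follows. For complex vector spaces $A,B,C$, the \emph{border rank} $\ur(T)$ of $T\in A\ot B\ot C$ is the least $r$ for which $T$ is a limit of tensors of the form $\sum_{s=1}^r a_s\ot b_s\ot c_s$. Write $M_{\langle n\rangle}$ for the tensor of $n\times n$ matrix multiplication. The equality $\ur(M_{\langle 2\rangle})=7$ now has short proofs \cite{CHL,DM}. For $n=3$ the border rank is unknown, and to our knowledge all previous proofs of the best lower bound depend on a computer.

\subsection{Results}

We give a proof by hand of the following theorem.

\begin{theorem}[Conner--Harper--Landsberg {\cite[Thm.~1.1]{CHL}}]\label{main}
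$\ur(\Mthree)\geq 17$.
\end{theorem}

Earlier lower bounds were $14$ \cite{Str83}, $15$ \cite{LO} and $16$ \cite{LM}, and Smirnov \cite{Smi} proved the upper bound $20$. We do not treat the results of \cite{CHL} on $\det_3$ and on rectangular matrices.

The proof in \cite[\S 6]{CHL} rests on the \emph{border apolarity} of Buczy\'nska and Buczy\'nski \cite{BB}. A program lists the Borel fixed $16$-planes that contain the slices of $\Mthree$, some of which move in families. It applies the $(210)$ and $(120)$ tests to them, which are rank conditions on large matrices, possibly with parameters. Eight planes survive, and the program checks that the resulting $512$ triples all fail the $(111)$ test. Recently Ma\'ndziuk \cite[\S 6]{Man} replaced the last stage by a \emph{square test} that excludes the eight planes one at a time. He carries this out by hand for one of them; the list of eight planes is still needed.

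The proof below needs no such list. Its calculations are a system of nine linear equations with at most two terms each, and a table with four rows. Apart from standard generalities, the only result we quote is Borel's fixed point theorem.

The tools are known. Proposition \ref{limits} is the low degree part of border apolarity \cite{BB}, and the use of Borel fixed decompositions goes back to \cite{LM}. The $(120)$ and $(111)$ tests and the block decomposition \eqref{blocks} come from \cite{CHL}. Koszul flattenings, and their splitting into identical blocks for matrix multiplication, are due to Landsberg and Ottaviani \cite{LO}. The calculation in \S\ref{pfouter} is a relative of the one made by Landsberg and Micha{\l}ek \cite{LM} for matrix multiplication with one entry set to zero. What we add are Lemmas \ref{outer} and \ref{corner}, and the observation that they turn the $(111)$ test into the Loomis--Whitney inequality \cite{LW}.

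\subsection{Overview}
In \S\ref{prelim} we prove two general facts about limits of spans of rank one tensors. In \S\ref{mmult} we fix coordinates for $\Mthree$ and record its symmetries. In \S\ref{pf} we state the two lemmas, deduce Theorem \ref{main}, and then prove the lemmas.

\section{Preliminaries}\label{prelim}

\subsection{Definitions/Notation}
All vector spaces are complex and finite dimensional. Angle brackets denote linear span, $G(r,A)$ is the Grassmannian of $r$-dimensional subspaces of $A$, and $S^2A\subset A\ot A$ is the space of symmetric tensors. We reorder tensor factors without comment. For $T\in A\ot B\ot C$, the space of slices $T(C^*)\subset A\ot B$ is the image of $T\colon C^*\to A\ot B$.

Call $E\in G(r,A\ot B)$ a \emph{limit plane} if it is a limit of $r$-planes of the form $\langle a_1\ot b_1,\dots,a_r\ot b_r\rangle$.

\subsection{Borel fixed limit planes}
Borel's fixed point theorem \cite[\S 21.2]{Hum} says that a connected solvable linear algebraic group acting algebraically on a nonempty projective algebraic set has a fixed point. We say that a subspace is \emph{fixed} by a group if it is fixed as a point of the Grassmannian.

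\begin{proposition}\label{limits}
Let $A,B,C$ have dimension $m$, and let $\BB$ be a connected solvable linear algebraic group that acts linearly on each of them and fixes $T\in A\ot B\ot C$. If $\ur(T)\leq r\leq m^2$, then there are $\BB$-fixed limit planes $E_{110}\subset A\ot B$, $E_{011}\subset B\ot C$, $E_{101}\subset C\ot A$ of dimension $r$ such that
\begin{equation}\label{Fdef}
F:=(E_{110}\ot C)\cap(E_{011}\ot A)\cap(E_{101}\ot B)
\end{equation}
contains $T$ and has dimension at least $r$. In particular $T(C^*)\subset E_{110}$, $T(A^*)\subset E_{011}$ and $T(B^*)\subset E_{101}$.
\end{proposition}

\begin{proof}
For $(a_s,b_s,c_s)_{s=1}^r$ in a dense Zariski open subset $\Omega$ of $(A\times B\times C)^r$, the four spaces
\[
\langle a_s\ot b_s\rangle_s,\qquad \langle b_s\ot c_s\rangle_s,\qquad \langle c_s\ot a_s\rangle_s,\qquad \langle a_s\ot b_s\ot c_s\rangle_s
\]
have dimension $r$. Let $Z$ be the closure of the set of these quadruples in the product of the four Grassmannians. (The set is constructible, so its Zariski and Euclidean closures agree.) Each $(E_{110},E_{011},E_{101},E_{111})\in Z$ satisfies $E_{111}\subset F$, because this is a closed condition.

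Write $T$ as the limit of a sequence of sums $\sum_{s=1}^r a_s\ot b_s\ot c_s$. After a small perturbation these come from $\Omega$, and a subsequence of the associated quadruples converges to a point of $Z$ with $T\in E_{111}$. Thus the points of $Z$ with $T\in E_{111}$ form a nonempty closed $\BB$-stable set. Take a fixed point in it.
\end{proof}

\subsection{Koszul flattenings of limit planes}

\begin{proposition}\label{koszul}
Let $E\subset A\ot B$ be a limit plane of dimension $r$, and let $\pi\colon B\to H$ be a linear map to a space of dimension $h$. Let
\[
\Phi\colon E\ot\Lambda^pH\to A\ot\Lambda^{p+1}H
\]
be the restriction of the map $a\ot b\ot\omega\mapsto a\ot(\pi(b)\ww\omega)$. Then $\operatorname{rank}\Phi\leq r\binom{h-1}{p}$.
\end{proposition}

\begin{proof}
Wedging with a vector has rank at most $\binom{h-1}{p}$ on $\Lambda^pH$. This gives the bound when $E$ is spanned by $r$ elements $a_s\ot b_s$, and the bound is a closed condition on $E$.
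\end{proof}

For $p=1$ and $\pi=\Id_B$ the source has dimension $rh$ and the rank is at most $r(h-1)$. Passing to the kernel gives the $(120)$ test of \cite{CHL}:
\begin{equation}\label{test120}
\dim\big((E\ot B)\cap(A\ot S^2B)\big)\geq r.
\end{equation}

\section{Matrix multiplication}\label{mmult}

From now on $U,V,W$ have dimension three, with bases $u_i,v_j,w_k$ and dual bases $u^i,v^j,w^k$. The spaces $A=U^*\ot V$, $B=V^*\ot W$, $C=W^*\ot U$ have bases
\[
x^i_j=u^i\ot v_j,\qquad y^j_k=v^j\ot w_k,\qquad z^k_i=w^k\ot u_i.
\]
A \emph{monomial} is a tensor product of such basis vectors. Put
\[
M=\Mthree=\sum_{i,j,k}x^i_j\ot y^j_k\ot z^k_i=\Id_U\ot\Id_V\ot\Id_W.
\]
The nine tensors $m^i_k=\sum_j x^i_j\ot y^j_k=u^i\ot\Id_V\ot w_k$ form a basis of $M(C^*)$.

Let $\BB\subset GL(U)\times GL(V)\times GL(W)$ be the group of triples of upper triangular matrices. It is connected and solvable, and it fixes $M$. A $\BB$-fixed subspace is spanned by weight vectors for the diagonal torus and is preserved by the \emph{raising operators} in the Lie algebra of $\BB$. For $V$ these are, for $j=1,2$, the operator with $v_{j+1}\mapsto v_j$ and $v^j\mapsto -v^{j+1}$ that kills the other basis vectors; similarly for $U$ and $W$. So raising increases upper indices and decreases lower ones, and the four-dimensional \emph{corners}
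\[
A_0=\langle x^i_j\mid i\geq 2,\ j\leq 2\rangle,\qquad
B_0=\langle y^j_k\mid j\geq 2,\ k\leq 2\rangle,\qquad
C_0=\langle z^k_i\mid k\geq 2,\ i\leq 2\rangle
\]
are $\BB$-fixed.

Call $E\subset A\ot B$ \emph{admissible} if it is a $\BB$-fixed limit plane of dimension $16$ containing $M(C^*)$. Decomposing an admissible $E$ under the diagonal torus of $GL(U)\times GL(W)$ gives
\begin{equation}\label{blocks}
E=\bigoplus_{i,k}u^i\ot Y_{ik}\ot w_k,\qquad \Id_V\in Y_{ik}\subset V\ot V^*.
\end{equation}
Each $Y_{ik}$ is $\BB$-fixed, and the raising operators for $U$ and $W$ show that $Y_{ik}\subset Y_{i'k'}$ whenever $i'\geq i$ and $k'\leq k$.

We use two discrete symmetries. The \emph{cyclic} symmetry $x\to y\to z\to x$ fixes $M$, normalizes the action of $\BB$ and permutes the corners. It carries statements about $A\ot B$ to $B\ot C$ and $C\ot A$. The \emph{transposition} of $A\ot B$,
\[
x^i_j\ot y^l_k\mapsto x^{4-k}_{4-l}\ot y^{4-j}_{4-i},
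\]
exchanges the roles of $A$ and $B$. It normalizes the action of $\BB$ and preserves $M(C^*)$, $A_0\ot B_0$ and the set of rank one elements. Hence it takes admissible spaces to admissible spaces.

\section{Proof of Theorem \ref{main}}\label{pf}

We need two facts about an admissible space $E$.

\begin{lemma}\label{outer}
In \eqref{blocks}, $Y_{ik}=\langle\Id_V\rangle$ whenever $i=1$ or $k=3$.
\end{lemma}

\begin{lemma}\label{corner}
The space $E\cap(A_0\ot B_0)$ is spanned by at most six monomials.
\end{lemma}

They are proved in \S\ref{pfouter} and \S\ref{pfcorner} respectively.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\ur(M)\leq 16$. Proposition \ref{limits} gives three spaces $E_{110},E_{011},E_{101}$, each admissible up to the cyclic symmetry, for which the space $F$ of \eqref{Fdef} contains $M$ and has dimension at least $16$. Put $F_0=F\cap(A_0\ot B_0\ot C_0)$. We first show that
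\begin{equation}\label{split}
F=\langle M\rangle+F_0.
\end{equation}

Let $X\in F$. For positions $\alpha=(i',i)$, $\beta=(j,j')$, $\gamma=(k,k')$ in a $3\times 3$ matrix, write $X(\alpha,\beta,\gamma)$ for the coefficient of $x^i_j\ot y^{j'}_k\ot z^{k'}_{i'}$ in $X$. Thus $M(\alpha,\beta,\gamma)=\delta_\alpha\delta_\beta\delta_\gamma$, where $\delta$ is $1$ on the diagonal and $0$ off it. Let $o=(1,1)$. After subtracting a multiple of $M$ we may assume $X(o,o,o)=0$.

Since $X\in E_{110}\ot C$, the matrix $X(\alpha,\cdot,\gamma)$ lies in $Y_{ik}$. By Lemma \ref{outer},
\begin{equation}\label{scalar}
X(\alpha,\beta,\gamma)=\delta_\beta X(\alpha,o,\gamma)\qquad\text{if $\alpha$ is in the first column or $\gamma$ is in the last row.}
\end{equation}
The two cyclic shifts of \eqref{scalar} also hold. As $o$ is in the first column, for any $\alpha$ in the first column we may apply the three rules in turn:
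\[
X(\alpha,\beta,\gamma)=\delta_\beta X(\alpha,o,\gamma)=\delta_\beta\delta_\gamma X(\alpha,o,o)=\delta_\alpha\delta_\beta\delta_\gamma X(o,o,o)=0.
\]
By cyclic symmetry, $X$ vanishes whenever one of its arguments is in the first column. Then \eqref{scalar} and its shifts show that $X$ also vanishes whenever one of its arguments is in the last row. So only monomials with all upper indices at least $2$ and all lower indices at most $2$ occur in $X$. This proves \eqref{split}.

Now form a tripartite graph on the twelve basis vectors of $A_0,B_0,C_0$, joining two of them when their product lies in $E_{110}$, $E_{011}$ or $E_{101}$. By Lemma \ref{corner}, $F_0$ is an intersection of three spaces spanned by monomials, and the monomials it contains are exactly the triangles of this graph. By the same lemma, the $4\times 4$ adjacency matrices $P,Q,R$ of the pairs $(A_0,B_0)$, $(B_0,C_0)$, $(C_0,A_0)$ have at most six ones each. The Cauchy--Schwarz inequality for the Frobenius norm gives
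\[
\dim F_0=\operatorname{trace}(PQR)\leq\|P\|\,\|Q\|\,\|R\|\leq\sqrt{216}<15.
\]
Hence $\dim F\leq 1+14<16$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{outer}}\label{pfouter}

By transposition it suffices to treat $i=1$. Suppose $Y_{1k}\neq\langle\Id_V\rangle$. Then $Y_{1k}\cap\mathfrak{sl}(V)$ is a nonzero $\BB$-fixed subspace of the irreducible module $\mathfrak{sl}(V)$, so it contains the highest weight vector $v_1\ot v^3$. Since $Y_{1k}\subset Y_{i1}$ for all $i$, the space $E$ contains
\[
S_i=\langle m^i_1,\ m^i_2,\ m^i_3,\ x^i_1\ot y^3_1\rangle,\qquad i=1,2,3.
\]

Let $H$ have basis $e_1,e_2,e_3,f_1,f_2,f_3$, and let $\pi(y^j_k)$ be the entry in row $j$ and column $k$ of
\[
\begin{pmatrix} e_2&f_3&e_1\\ e_1&e_2&e_3\\ f_1&f_2&f_3\end{pmatrix}.
\]
Proposition \ref{koszul} with $p=2$ gives $\operatorname{rank}\Phi\leq 16\binom52=160$. The spaces $S_i\ot\Lambda^2H$ have dimension $60$, and $\Phi$ maps them into the three independent subspaces $\langle x^i_1,x^i_2,x^i_3\rangle\ot\Lambda^3H$. We show that on each $S_i\ot\Lambda^2H$ the kernel of $\Phi$ has dimension at most $6$. This gives $\operatorname{rank}\Phi\geq 3\cdot 54=162$, a contradiction.

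For $\omega_1,\omega_2,\omega_3,\eta\in\Lambda^2H$, the element $\sum_k m^i_k\ot\omega_k+x^i_1\ot y^3_1\ot\eta$ is in the kernel exactly when
\begin{align}
e_2\ww\omega_1+f_3\ww\omega_2+e_1\ww\omega_3+f_1\ww\eta&=0,\label{row1}\\
e_1\ww\omega_1+e_2\ww\omega_2+e_3\ww\omega_3&=0,\label{row2}\\
f_1\ww\omega_1+f_2\ww\omega_2+f_3\ww\omega_3&=0.\label{row3}
\end{align}
A term $f_l\ww f_m$ of $\omega_k$ could not cancel in \eqref{row2}, and a term $e_l\ww e_m$ could not cancel in \eqref{row3}. So $\omega_k=\sum_{l,m}c_{klm}\,e_l\ww f_m$. Now \eqref{row2} says that $c_{klm}$ is symmetric in $k,l$, and \eqref{row3} says that it is symmetric in $k,m$. Hence it is symmetric in all three indices.

Next read off the coefficients in \eqref{row1} of the basis vectors not involving $f_1$. For $m=2,3$ and $l=1,2,3$ we get
\begin{align*}
e_1\ww e_3\ww f_m&:\quad c_{33m}=0, & e_2\ww e_3\ww f_m&:\quad c_{13m}=0,\\
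e_l\ww f_2\ww f_3&:\quad c_{2l2}=0, & e_1\ww e_2\ww f_m&:\quad c_{11m}=c_{32m}.
\end{align*}
The first three families say that $c_{233},c_{333},c_{123},c_{133},c_{122},c_{222},c_{223}$ vanish, and the last then gives $c_{112}=c_{113}=0$. So the $\omega_k$ are determined by the single number $c_{111}$. Given the $\omega_k$, equation \eqref{row1} determines $\eta$ up to the five-dimensional space $f_1\ww H$. The kernel therefore has dimension at most $6$. \qed

\subsection{Proof of Lemma \ref{corner}}\label{pfcorner}

The space $D=E\cap(A_0\ot B_0)$ is $\BB$-fixed. The four vectors $v_j\ot v^l$ with $j\leq 2\leq l$ have distinct weights, hence so do the sixteen monomials of $A_0\ot B_0$. Thus $D$ is spanned by monomials. View these as the edges of a bipartite graph on the basis vectors of $A_0$ and $B_0$, and let $d^i_j$ be the degree of $x^i_j$.

Neither $v^1$ nor $v_3$ occurs in $A_0\ot B_0$, so a raising operator changes just one index of a monomial there, or kills it. Consequently an edge remains an edge when one upper index $2$ is changed to $3$, or one lower index $2$ is changed to $1$. In particular, $d^3_1$ is the largest of the four degrees $d^i_j$, $d^2_2$ is the smallest, and every $x^i_j$ of positive degree is adjacent to $y^3_1$.

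The terms $x^i_3\ot y^3_k$ of the $m^i_k$ show that $D\cap M(C^*)=0$, so $\dim D\leq 7$. Suppose $\dim D=7$, so that $E=M(C^*)\oplus D$. Put $K=(E\ot B)\cap(A\ot S^2B)$. We claim that
\begin{equation}\label{Kbound}
\dim K\leq\sum_{i\geq 2,\ j\leq 2}\binom{d^i_j+1}{2}+g(d^2_2)+g(d^3_2),
\end{equation}
where $g(0)=0$, $g(1)=1$, and $g(d)=3$ for $d\geq 2$.

Each $\kappa\in K$ is uniquely of the form $\sum_{i,k}m^i_k\ot b^i_k+\kappa'$ with $b^i_k\in B$ and $\kappa'\in D\ot B$. The elements with all $b^i_k=0$ form the space $\bigoplus x^i_j\ot S^2N^i_j$, where $N^i_j$ is the span of the neighbors of $x^i_j$. This accounts for the sum in \eqref{Kbound}, and it remains to bound the dimension of the space of possible $(b^i_k)$.

The coefficient of $x^i_3$ in $\kappa$ is $\sum_k y^3_k\ot b^i_k$. It is symmetric, so $b^i_k=\sum_l s^i_{kl}\,y^3_l$ for a symmetric $3\times 3$ matrix $s^i$. Suppose $s^i_{kl}\neq 0$, and let $j\in\{1,2\}$. Then $x^i_j\ot y^j_k\ot y^3_l$ occurs in $\kappa-\kappa'$, while $x^i_j\ot y^3_l\ot y^j_k$ does not. The two have equal coefficients in $\kappa$, so one of them occurs in $\kappa'$. Therefore
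\[
x^i_j\ot y^j_k\in D\qquad\text{or}\qquad x^i_j\ot y^3_l\in D.
\]
For $j=1$ the first alternative is impossible, so $i\geq 2$ and $l\leq 2$. For $j=2$ we find that $d^i_2\geq 1$. If $d^i_2=1$, then the only neighbor of $x^i_2$ is $y^3_1$, so $l=1$. As $s^i$ is symmetric, the restrictions on $l$ apply to $k$ as well. Thus $s^1=0$, and for $i=2,3$ the symmetric matrix $s^i$ is supported in its upper left square block of size $\min(d^i_2,2)$. Such matrices form a space of dimension $g(d^i_2)$, which proves \eqref{Kbound}.

The four degrees $d^i_j$ are at most $4$ and sum to $7$. If the two largest sum to at most $5$, then the degrees are as in one of the following rows, where we use that $d^3_1$ is the largest and $d^2_2$ the smallest.
\begin{center}
\begin{tabular}{cccc}
\toprule
degrees & $\sum\binom{d^i_j+1}{2}$ & $g(d^2_2)$ & $g(d^3_2)$\\
\midrule
$4,1,1,1$ & $13$ & $1$ & $1$\\
$3,2,2,0$ & $12$ & $0$ & $3$\\
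$3,2,1,1$ & $11$ & $1$ & $\leq 3$\\
$2,2,2,1$ & $10$ & $1$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
In each row \eqref{Kbound} gives $\dim K\leq 15$, contrary to \eqref{test120}. Hence some two vertices of $A_0$ together meet at least six of the seven edges. By transposition, so do some two vertices of $B_0$. Then at least five edges join the first pair to the second, whereas there is room for only four. So $\dim D\leq 6$. \qed

\begin{thebibliography}{99}

\bibitem{Bini} D. Bini, \emph{Relations between exact and approximate bilinear algorithms. Applications}, Calcolo \textbf{17} (1980), 87--97.

\bibitem{BB} W. Buczy\'nska and J. Buczy\'nski, \emph{Apolarity, border rank, and multigraded Hilbert scheme}, Duke Math. J. \textbf{170} (2021), 3659--3702.

\bibitem{CHL} A. Conner, A. Harper, and J. M. Landsberg, \emph{New lower bounds for matrix multiplication and $\det_3$}, Forum Math. Pi \textbf{11} (2023), e17. Numbering refers to arXiv:1911.07981.

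\bibitem{DM} M. Dole\v{z}\'alek and M. Micha{\l}ek, \emph{Nonlinear methods for tensors: determinantal equations for secant varieties beyond cactus}, arXiv:2602.12762 (2026).

\bibitem{Hum} J. E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics, vol.~21, Springer, 1975.

\bibitem{LM} J. M. Landsberg and M. Micha{\l}ek, \emph{On the geometry of border rank decompositions for matrix multiplication and other tensors with symmetry}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 2--19.

\bibitem{LO} J. M. Landsberg and G. Ottaviani, \emph{New lower bounds for the border rank of matrix multiplication}, Theory Comput. \textbf{11} (2015), 285--298.

\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

\bibitem{Man} T. Ma\'ndziuk, \emph{Border rank lower bounds beyond weak border apolarity}, arXiv:2609.12121 (2026).

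\bibitem{Smi} A. V. Smirnov, \emph{The bilinear complexity and practical approximation of matrix multiplication}, Comput. Math. Math. Phys. \textbf{53} (2013), 1781--1795.

\bibitem{Str69} V. Strassen, \emph{Gaussian elimination is not optimal}, Numer. Math. \textbf{13} (1969), 354--356.

\bibitem{Str83} V. Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\end{thebibliography}

\end{document}
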